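\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title[Finite ball quotients are not Bergman--Einstein]{A short proof that nontrivial finite ball quotients are not Bergman--Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebenfelt, Xiao and Xu proved that if $n\ge2$ and $\Gamma\subset\Aut(\B^n)$ is finite, abelian and fixed point free, then the Bergman metric of $\B^n/\Gamma$ is K\"ahler--Einstein only when $\Gamma$ is trivial. We give a one-page proof. On a coordinate axis, the Einstein equation forces a rational function of one variable to have no critical points other than $0$ and $\infty$. This determines the kernel on the axis, and one Taylor coefficient finishes the proof. A short degeneration argument then extends the theorem to every finite subgroup of $\Aut(\B^n)$.
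\end{abstract}

\maketitle

\section{Introduction}

Let $\B^n$ be the unit ball of $\C^n$. A subgroup of $\Aut(\B^n)$ is \emph{fixed point free} if no element other than the identity fixes a point of $\partial\B^n$. The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[Ebenfelt--Xiao--Xu {\cite[Theorem 1.4]{EXX}}]\label{A}
Let $n\ge2$, and let $\Gamma\subset\Aut(\B^n)$ be a finite, abelian, fixed point free group. The Bergman metric of $\B^n/\Gamma$ is K\"ahler--Einstein if and only if $\Gamma$ is trivial.
\end{theorem}

In \cite{EXX} this is combined with earlier uniformization results to characterize the ball among certain normal Stein spaces. That deduction is unchanged, and we do not repeat it.

\subsection*{Previous results and proofs}
Huang and Li \cite[\S5]{HL} proved the conclusion for fixed point free groups whose kernel \eqref{phi} does not vanish at the origin. They also showed that it fails for $n=1$.

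The proof in \cite{EXX} first turns the Einstein condition into a Monge--Amp\`ere equation, using Hartogs extension, boundary asymptotics and the maximum principle. It then compares the lowest Taylor terms of the two sides along an axis. This leads to four cases and to three families of binomial inequalities, which occupy a section of their own. Ganguly and Sinha \cite{GSi} removed the abelian hypothesis for $n=2$, using the list of fixed point free groups.

The strongest result, and the simplest earlier proof that we know, are due to Ganguly and Sahi \cite{GSa}, who treat all finite fixed point free groups for all $n\ge2$. They start from the Monge--Amp\`ere equation of \cite{EXX} and complexify it. If $\Gamma$ contains a non-scalar matrix, they invert a bordered Hessian, expand the equation along one polar hypersurface of the kernel, and construct a point on exactly two polar hypersurfaces at which a coefficient of this expansion has a pole. Scalar groups require a separate argument. Both cases occur already for cyclic groups.

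\subsection*{What is new}
Our proof of Theorem~\ref{A}, in Section~\ref{axis}, has no cases and needs neither the Monge--Amp\`ere equation nor the value of the Einstein constant. It uses one entry of the Ricci tensor on one disc, together with the Riemann--Hurwitz formula for the sphere: a rational map of degree $d\ge1$ has $2d-2$ critical points, counted with multiplicity.

In Section~\ref{general}, which is not needed for Theorem~\ref{A}, we show that the Einstein condition passes from a finite group to a suitable diagonal subgroup. This removes both hypotheses on the finite group.

\begin{theorem}\label{B}
Let $n\ge2$, and let $\Gamma\subset\Aut(\B^n)$ be any finite group. The Bergman metric of $\B^n/\Gamma$ is K\"ahler--Einstein if and only if $\Gamma$ is trivial.
\end{theorem}

Theorem~\ref{B} contains the ball quotient theorem of \cite{GSa}. To our knowledge it is new in this generality, where elements may fix boundary points.

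Restricting to an axis and expanding the kernel there are ideas from \cite{EXX}. The use of complex zeros and poles of the kernel appears in \cite{GSa}. In particular, the appendix of \cite{GSa} settles scalar groups by examining a zero of the function $f$ below, in a computation that depends on radial symmetry. Our new step is to examine the \emph{critical points of $xf'/f$} instead. At such a point we only need to know that the other entries of the metric are finite.

\section{The kernel of the quotient}\label{kernel}

We recall the standard formula for the metric; see also \cite[\S5]{HL}. A finite subgroup of $\Aut(\B^n)$ fixes a point of $\B^n$, so after conjugation we may assume $\Gamma\subset U(n)$. Let $\B^\circ\subset\B^n$ be the set of points with trivial stabilizer. It is the complement of finitely many proper linear subspaces, and the quotient map is a local biholomorphism on it.

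The Bergman metric of $\B^n/\Gamma$ is defined from the Hilbert space of $L^2$ holomorphic $n$-forms on the regular part \cite{Ko}. Such forms extend across proper analytic subsets of a manifold. So pullback identifies this space, up to a constant factor in the norm, with the space of $L^2$ holomorphic functions $u$ on $\B^n$ satisfying $(\det\gamma)\,u\circ\gamma=u$ for all $\gamma\in\Gamma$. The orthogonal projection onto these functions is the average $u\mapsto|\Gamma|^{-1}\sum_\gamma(\det\gamma)\,u\circ\gamma$. Applying it to the Bergman kernel of the ball shows that their reproducing kernel is a positive multiple of $\varphi_\Gamma(z,\bar w)$, where
\begin{equation}\label{phi}
\varphi_\Gamma(z,w)=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-w^\tp\gamma z)^{n+1}}.
\end{equation}
Thus the Bergman metric pulls back to $g_{i\bar j}=\partial_{z_i}\partial_{\bar z_j}\log\varphi_\Gamma(z,\bar z)$.

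On $\B^\circ$ the kernel is positive and $g$ is positive definite, because the Hilbert space realizes every $1$-jet at each point of $\B^\circ$. (Average a polynomial that has a prescribed $1$-jet at the point and zero $1$-jet at the other points of its orbit.) If the metric is Einstein, then for some real constant $c$
\begin{equation}\label{E}
\partial_{z_i}\partial_{\bar z_j}\log\det g=c\,g_{i\bar j}\qquad\text{on }\B^\circ,\quad 1\le i,j\le n.
\end{equation}
For the trivial group, $\det g=(n+1)^n(1-|z|^2)^{-n-1}$, and the metric is Einstein with $c=1$. This gives the ``if'' part of both theorems.

\section{Proof of Theorem \ref{A}}\label{axis}

Commuting unitary matrices can be diagonalized simultaneously, so we may assume that every $\gamma\in\Gamma$ has the form $\diag(\gamma_1,\dots,\gamma_n)$. If $\gamma_1=1$, then $\gamma$ fixes the boundary point $(1,0,\dots,0)$ and is therefore the identity. Hence Theorem~\ref{A} follows from the next statement.

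\begin{proposition}
Let $n\ge2$, and let $\Gamma\subset U(n)$ be a finite group of diagonal matrices on which $\gamma\mapsto\gamma_1$ is injective. If \eqref{E} holds, then $\Gamma$ is trivial.
\end{proposition}

\begin{proof}
Let $m=|\Gamma|$. The map $\gamma\mapsto\gamma_1$ identifies $\Gamma$ with the group of $m$-th roots of unity. So the character $\det$ is given by $\det\gamma=\gamma_1^{-k}$ for some integer $0\le k\le m-1$.

\smallskip
\emph{Step 1: restrict to the first axis.}
At a point $z=(z_1,0,\dots,0)\in\B^\circ$ with $x=|z_1|^2\in(0,1)$, the kernel $\varphi_\Gamma(z,\bar z)$ equals
\[
f(x)=\sum_{\zeta^m=1}\frac{\zeta^{-k}}{(1-\zeta x)^{n+1}}
=m\sum_{l\ge0}\binom{n+k+lm}{n}x^{k+lm}.
\]
The poles of the rational function $f$ are the $m$-th roots of unity, each of order $n+1$. Near $0$,
\begin{equation}\label{b}
f(x)=Cx^k(1+bx^m+\cdots),\qquad C>0,\qquad
b=\frac{\binom{n+k+m}{n}}{\binom{n+k}{n}}=\prod_{i=1}^n\Bigl(1+\frac m{k+i}\Bigr).
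\end{equation}
Put $h=xf'/f$. Since $\varphi_\Gamma(z,\bar z)$ is a smooth function of $|z_1|^2,\dots,|z_n|^2$, the matrix $g$ is diagonal on the axis. Its entries are $g_{1\bar1}=h'$ and $g_{j\bar j}=f_j/f$ for $j\ge2$, where
\[
f_j(x)=(n+1)\sum_{\gamma\in\Gamma}\frac{\gamma_j\det\gamma}{(1-\gamma_1x)^{n+2}}.
\]
The case $i=j=1$ of \eqref{E} involves only derivatives along the axis, and it reads
\begin{equation}\label{E1}
\Bigl(\frac{x\Delta'}{\Delta}\Bigr)'=c\,h',\qquad\text{where}\quad
\Delta=\det g=h'\,\frac{f_2\cdots f_n}{f^{\,n-1}}\not\equiv0 .
\end{equation}
This holds for $0<x<1$, and hence as an identity of rational functions of $x\in\C$.

\smallskip
\emph{Step 2: the map $h\colon\PP^1\to\PP^1$ has no critical point in $\C^*=\C\setminus\{0\}$.}
For any rational function $r\not\equiv0$, the poles of $xr'/r$ in $\C^*$ are simple, and they are exactly the zeros and poles of $r$ in $\C^*$. Suppose that $a\in\C^*$ is a critical point of $h$. A simple pole is not a critical point, so $a$ is neither a zero nor a pole of $f$, and $h'(a)=0$. In particular $a^m\ne1$, so every $f_j$ is finite at $a$, and therefore $\Delta(a)=0$. Then $(x\Delta'/\Delta)'$ has a pole at $a$ while $ch'$ vanishes there. This contradicts \eqref{E1}.

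\smallskip
\emph{Step 3: count.}
By \eqref{b} we have $h=k+mbx^m+\cdots$ with $b>0$, so $h$ has some degree $d\ge1$. It has $2d-2$ critical points counted with multiplicity, and a single point contributes at most $d-1$. By Step~2, each of $0$ and $\infty$ contributes exactly $d-1$. The expansion of $h$ shows that $0$ contributes $m-1$, so $d=m$.

Thus $h$ has no poles besides the $m$ roots of $x^m=1$. It follows that $f$ has no zeros in $\C^*$, and so
\[
f(x)=\frac{Cx^k}{(1-x^m)^{n+1}}.
\]
Comparing with \eqref{b} gives $b=n+1$. On the other hand, $k+i\le m-1+i\le mi$ for $i\ge1$, and the second inequality is strict when $m\ge2$ and $i\ge2$. Since $n\ge2$, if $m\ge2$ we obtain
\[
b=\prod_{i=1}^n\Bigl(1+\frac m{k+i}\Bigr)>\prod_{i=1}^n\Bigl(1+\frac1i\Bigr)=n+1 .
\]
Therefore $m=1$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\begin{remark}
The hypothesis $n\ge2$ is used only in the last inequality. For $n=1$ one has $k=m-1$ and $f=m^2x^{m-1}/(1-x^m)^2$, so $h'=2f$. The metric is then Einstein for every $m$, as found in \cite{HL}.
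\end{remark}

\section{Proof of Theorem \ref{B}}\label{general}

Suppose that $\Gamma\subset U(n)$ is finite and nontrivial and that \eqref{E} holds. We shall produce a nontrivial group satisfying all the hypotheses of the Proposition, which is a contradiction. The method is the familiar one of degenerating along a one-parameter subgroup. It is available because the complexified equation is invariant under all of $GL(n+1,\C)$.

\smallskip
\emph{Step 1: complexify.}
For a rational function $\varphi(z,w)\not\equiv0$, let $\cH\varphi$ be the matrix of rational functions $(\partial_{z_i}\partial_{w_j}\log\varphi)_{i,j}$. A polynomial in $(z,w)$ that vanishes on a nonempty open subset of $\{w=\bar z\}$ is zero. Hence \eqref{E} is equivalent to the following condition on $\varphi=\varphi_\Gamma$:
\begin{equation}\label{EC}
\det\cH\varphi\not\equiv0\qquad\text{and}\qquad \cH(\det\cH\varphi)=c\,\cH\varphi .
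\end{equation}
Let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$, and identify $\gamma\in U(n)$ with $\diag(1,\gamma)\in U(n+1)$. For any finite group $G\subset GL(n+1,\C)$, set
\[
\varphi_G(z,w)=\sum_{\gamma\in G}\frac{\det\gamma}{(W^\tp\gamma Z)^{n+1}},\qquad
Z=\begin{pmatrix}1\\ z\end{pmatrix},\quad W=\begin{pmatrix}1\\ -w\end{pmatrix}.
\]
This agrees with \eqref{phi} when $G\subset U(n)$.

We claim that if $\varphi_G$ satisfies \eqref{EC}, then so does $\varphi_{AGA^{-1}}$ for every $A\in GL(n+1,\C)$. Since $W^\tp A\gamma A^{-1}Z=(A^\tp W)^\tp\gamma\,(A^{-1}Z)$, we have
\[
\varphi_{AGA^{-1}}(z,w)=\alpha(z)\,\beta(w)\,\varphi_G(Sz,Tw)
\]
with projective transformations $S,T$ and nonzero rational functions $\alpha,\beta$. Factors that depend on $z$ alone or on $w$ alone do not affect $\cH$. So, writing $S',T'$ for the Jacobian matrices,
\[
\cH\varphi_{AGA^{-1}}=S'(z)^\tp\,(\cH\varphi_G)(Sz,Tw)\,T'(w).
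\]
The determinant of this matrix is $\det S'(z)\,\det T'(w)\,(\det\cH\varphi_G)(Sz,Tw)$. Applying the same rule to it shows that both sides of the equation in \eqref{EC} transform alike. This proves the claim.

\smallskip
\emph{Step 2: choose a diagonal subgroup.}
Choose $\sigma\in\Gamma\setminus\{I\}$ whose fixed space $V\subsetneq\C^{n+1}$ has the largest possible dimension. Since $e_0\in V$, there is an orthonormal basis of $V$ in which all coordinates of $e_0$ are nonzero. Extend it to an orthonormal basis $v_0,\dots,v_n$ of eigenvectors of $\sigma$, numbered so that $v_0\in V$ and $v_1\notin V$. Let $G\subset U(n+1)$ be the group $\Gamma$ written in this basis, and let $D$ be the subgroup of diagonal matrices in $G$. It contains $\sigma$, so it is nontrivial.

Every $\delta\in D$ fixes the original vector $e_0$. Being diagonal, it therefore fixes each $v_i\in V$. In particular $\delta=\diag(1,\delta_1,\dots,\delta_n)$. If $\delta_1=1$, then $\delta$ fixes $V\oplus\C v_1$ pointwise, so $\delta=I$ by the choice of $\sigma$. Thus $D$ is a nontrivial diagonal subgroup of $U(n)$ on which $\delta\mapsto\delta_1$ is injective. By Section~\ref{kernel}, neither $\varphi_D$ nor $\det\cH\varphi_D$ vanishes identically.

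\smallskip
\emph{Step 3: degenerate.}
Let $A_t=\diag(1,t,\dots,t^n)$ for $t>0$. By Step~1, the function $\varphi_t=\varphi_{A_tGA_t^{-1}}$ satisfies \eqref{EC}. Its denominators are the $(n+1)$-st powers of
\[
W^\tp A_t\gamma A_t^{-1}Z=\sum_{i,j=0}^n t^{\,i-j}\gamma_{ij}W_iZ_j,\qquad \gamma\in G .
\]
For $\gamma\in D$ this expression does not depend on $t$. For $\gamma\notin D$, some entry $\gamma_{ij}$ with $i>j$ is nonzero, because a triangular unitary matrix is diagonal. The monomials $W_iZ_j$ are linearly independent, so the expression then has positive degree in $t$, with a nonzero polynomial $p_\gamma(z,w)$ as its leading coefficient.

Choose an open ball $U\subset\C^{2n}$ on whose closure the functions $p_\gamma$ (for $\gamma\notin D$), $W^\tp\delta Z$ (for $\delta\in D$), $\varphi_D$ and $\det\cH\varphi_D$ are all finite and nonzero. As $t\to\infty$, the terms of $\varphi_t$ with $\gamma\notin D$ tend to $0$ uniformly on $U$. So the holomorphic functions $\varphi_t$ converge to $\varphi_D$ on $U$, locally uniformly with all derivatives.

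The entries of both sides of the equation in \eqref{EC} are polynomials in $1/\varphi$, $1/\det\cH\varphi$ and the derivatives of $\varphi$. Hence $\varphi_D$ satisfies \eqref{EC} on $U$, and therefore identically. So \eqref{E} holds for the nontrivial group $D$, contradicting the Proposition. \qed

\end{document}
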